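# The Capacity Region of the Ergodic Bursty Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-user linear deterministic interference channel whose cross links are switched on and off by a block-i.i.d. process with coherence time $T$. Villacrés, Koch, Sezgin and Vazquez-Vilar bounded its ergodic sum capacity for three levels of channel-state information (CSI) and left a gap at each level. We determine the whole capacity region for local CSI at the receivers and for global CSI, for arbitrary link strengths and any joint law of the interference states. For local CSI at both ends of each link, we determine the region to within $1/T$ bit per user. Under weak interference we also find the exact sum capacity for this CSI level, and show that it depends on $T$. Our converse holds for arbitrary fading statistics. It settles the capacity region of the binary fading interference channel without transmitter CSI, and it gives that of every $q$-level layered erasure interference channel to within $2+\log(q+1)$ bits per user.

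## I. Introduction

Two wireless links that share a band often disturb each other only part of the time. How much rate the quiet periods are worth depends on which terminals know about them. This question is usually studied on the linear deterministic model [2], [3] of the interference channel (IC).

Khude *et al.* [4] treated interference that is present or absent for a whole codeword. Wang *et al.* [5] let it vary in an i.i.d. manner and found the capacity with feedback. Villacrés *et al.* [1] studied the ergodic channel without feedback under three CSI levels. With local CSI at the receivers (local CSIR), they found the sum capacity except when moderate or strong interference is present more than half of the time. In that range they left open whether burstiness helps at all. With local CSI at the transmitters and receivers (local CSIRT), they gave numerically optimized inner bounds and a converse that coincides with the feedback capacity. With global CSI (global CSIRT), their bounds differ in parts of the moderate and strong regions.

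The same obstacle arises in the binary fading IC, where the direct links are intermittent too. Vahid *et al.* [6] found its capacity region for weak and strong interference and gave non-matching bounds for moderate interference. For the multilevel version, the layered erasure IC, Zhu and Guo [7] solved the one-sided case. Zhu [8] gave an outer bound for the two-sided case and noted that moderate interference remains open even with a single level. We know of no later work that closes these gaps.

### A. Contributions

- **Capacity region.** Theorem 1 gives the capacity region of the bursty IC for local CSIR and global CSIRT. For local CSIRT it gives the region up to at most $1/T$ bit per user.
- **Arbitrary fading.** Theorem 2 shows that Han–Kobayashi coding is optimal to within $(2+\log(q+1))/T$ bits for all fading statistics and all transmitter CSI.
- **Closed forms.** Theorems 3, 4 and 6 evaluate the sum rate on the symmetric channel of [1]. With local CSIR, burstiness strictly helps throughout the range left open there. Corollary 1 closes the gap in [6].
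- **Coherence time.** Theorem 5 gives the exact local-CSIRT sum capacity under weak interference for every $T$.

For moderate and strong interference with local CSIRT and finite $T$, we obtain the capacity only up to the stated gap.

Section II describes the model and Section III the capacity region. Sections IV–VI treat the three CSI levels, Section VII compares them, and Section VIII concludes. The longer proofs are in the appendices.

### B. Notation

Logarithms are binary, $H_b$ is the binary entropy function, $\bar p=1-p$, and $(x)^+=\max\{x,0\}$. The indices $i,j$ always satisfy $\{i,j\}=\{1,2\}$. The $q$ components of a signal are called *levels* and are numbered from the top. The matrix $\mathsf S_n$ moves the top $n$ levels to the bottom $n$ positions and sets the other positions to zero.

## II. System Model

In block $k=1,\dots,K$, transmitter $i$ sends $X_{i,k}\in\mathbb F_2^{q\times T}$ and receiver $i$ observes

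$$Y_{i,k}=\mathsf S_{N_i(\Theta_k)}X_{i,k}\oplus \mathsf S_{M_i(\Theta_k)}X_{j,k}.\tag{1}$$

The states $\Theta_k$ are i.i.d. on a finite set, all of whose elements have positive probability. The strengths $N_i,M_i$ take values in $\{0,\dots,q\}$. Transmitter $i$ forms its codeword as a function of its message $W_i$ and of the whole sequence $U_{i,k}=U_i(\Theta_k)$. As in [1], rates are in bits per symbol, and the error probability must vanish as $K\to\infty$ with $T$ fixed.

The *bursty IC* is the case

$$\Theta=(B_1,B_2)\in\{0,1\}^2,\qquad N_i=n_i,\qquad M_i=B_im_j,$$

where $n_i$ and $m_i$ are the strengths of the direct and cross links leaving transmitter $i$. The law of $(B_1,B_2)$ is arbitrary. The CSI levels are:

1. local CSIR: $U_i$ is constant and receiver $i$ knows $B_i$;
2. local CSIRT: $U_i=B_i$ and receiver $i$ knows $B_i$;
3. global CSIRT: $U_i=\Theta$ and both receivers know $\Theta$.

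Under local CSIR we also allow $N_i=A_in_i$, where $A_i\in\{0,1\}$ is a further component of $\Theta$ known to receiver $i$. With $q=n_i=m_i=1$, this is the binary fading IC.

The *symmetric channel* has $n_i=n_d$, $m_i=n_c$, and independent Bernoulli($p$) states $B_1,B_2$. With $\alpha=n_c/n_d$, interference is called weak for $\frac12<\alpha\le\frac23$, moderate for $\frac23<\alpha\le1$, and strong for $1<\alpha\le2$. For $\alpha\ge2$ the sum capacity is $2n_d$ at every CSI level [1], so we take $\alpha\le2$. We put

$$\ell=\min\{n_c,\,2n_d-n_c\},\qquad \omega=\min\{n_c,\,(n_d-n_c)^+\},$$

and write sum rates as

$$2(n_d-p\ell+x).\tag{2}$$

Thus $x$ is the gain per user over protecting $\ell$ levels with an erasure code.

## III. Capacity Region

Given numbers $a_i,b_i,c_i,d_i$, let $\mathcal P$ be the polygon of nonnegative rate pairs satisfying, for $i=1,2$,

$$R_i\le b_i,\quad R_1+R_2\le a_i+d_j,\quad R_1+R_2\le c_1+c_2,\quad 2R_i+R_j\le a_i+c_j+d_i.\tag{3}$$

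We use the Han–Kobayashi theorem [11] in the form of [12], [13, Th. 6.4]. On a discrete memoryless IC, and for any law $P_QP_{Z_1X_1|Q}P_{Z_2X_2|Q}$, the polygon $\mathcal P$ is achievable with

$$\begin{aligned}a_i&=I(X_i;Y_i|Z_1,Z_2,Q),& b_i&=I(X_i;Y_i|Z_j,Q),\\ c_i&=I(X_i,Z_j;Y_i|Z_i,Q),& d_i&=I(X_i,Z_j;Y_i|Q).\end{aligned}\tag{4}$$

For the bursty IC, define the state-dependent function

$$r_i(v_i,v_j)=\min\big\{\max\{N_i,M_i\},\ N_i+v_j,\ v_i+\max\{N_i-m_i,M_i\},\ v_i+v_j+(N_i-m_i)^+\big\}.\tag{5}$$

Let $v_i=v_i(U_i)\in[0,m_i]$ be a real function of the CSI at transmitter $i$. It is the number of dimensions that reach the unintended receiver and carry private data. Set

$$\begin{aligned}a_i&=\mathsf E[r_i(v_i,v_j)-B_iv_j],& b_i&=\mathsf E[r_i(m_i,v_j)-B_iv_j],\\ c_i&=\mathsf E[r_i(v_i,m_j)-B_iv_j],& d_i&=\mathsf E[r_i(m_i,m_j)-B_iv_j].\end{aligned}\tag{6}$$

Let $\mathcal R$ be the union of the resulting polygons over all such $v_1,v_2$.

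**Theorem 1 (Capacity region of the bursty IC).** *Let $T\ge1$.*

1. *For local CSIR and for global CSIRT, the capacity region is $\mathcal R$.*
2. *For local CSIRT, the capacity region is contained in $\mathcal R$. If $(R_1,R_2)\in\mathcal R$, then the rates $(R_i-g_i/T)^+$ are achievable, where $g_i=\Pr\{B_i=1\}H(B_j|B_i=1)$. If both receivers know $(B_1,B_2)$, the capacity region equals $\mathcal R$.*

*Proof:* The converse is in Appendix A and achievability is in Appendix B. ∎

The converse is a special case of a bound for the general channel (1). A *profile* for user $i$ is a function $\varphi_i(u,h)=\sum_{h'=1}^{h}w_i(u,h')$ with all $w_i(u,h')\in[0,1]$. Write $\varphi_i(h)$ for $\varphi_i(U_i,h)$, put $e_i=\mathsf E[\varphi_j(M_i)]$, and set

$$\begin{aligned}a_i&=\mathsf E\Big[\min_{\kappa\in\{0,\dots,q\}}\big\{\kappa+\varphi_i((N_i-\kappa)^+)+\varphi_j((M_i-\kappa)^+)\big\}\Big]-e_i,\\ b_i&=\mathsf E\big[N_i+\varphi_j((M_i-N_i)^+)\big]-e_i,\\ c_i&=\mathsf E\big[M_i+\varphi_i((N_i-M_i)^+)\big]-e_i,\\ d_i&=\mathsf E\big[\max\{N_i,M_i\}\big]-e_i.\end{aligned}\tag{7}$$

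Let $\mathcal R^*$ be the union of the resulting polygons over all profiles.

**Theorem 2 (Arbitrary fading).** *Suppose that both receivers know $\Theta$. For every $T$ and all functions $U_1,U_2$, the capacity region of (1) is contained in $\mathcal R^*$. If $(R_1,R_2)\in\mathcal R^*$, then the rates $(R_i-(2+\log(q+1))/T)^+$ are achievable. If $U_1,U_2$ are constant, it suffices that receiver $i$ know $(N_i,M_i)$.*

*Proof:* See Appendices A and C. ∎

**Remark 1.** The idea of the converse is easiest to see for local CSIR. The entropy of a codeword observed in a random fraction $t$ of the blocks is concave in $t$. Take its tangent at the probability that the cross link is on. The slope acts as a private dimension and the intercept as a common rate, and the Han–Kobayashi code with these parameters does at least as well as the given code.

The derivative formula behind this concavity is familiar from EXIT functions [14] and from multilinear extensions of submodular functions [15]. Subset-entropy inequalities were applied to bursty multicarrier channels in [16].

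## IV. Local CSIR

**Theorem 3 (Sum capacity for local CSIR).** *For every $T$, the sum capacity of the symmetric channel is (2), with $x=0$ for $p\le\frac12$ and*

$$x=(2p-1)\min\Big\{\ell-\omega,\ \frac{p\ell}{3p-1}\Big\}\qquad\text{for } p\ge\tfrac12.$$

*In particular, for $p\ge\frac12$,*

$$C=\begin{cases}4\bar p\,n_d+(6p-4)n_c,&\frac12\le\alpha\le\frac{3p-1}{5p-2},\\[4pt] 2n_d-\dfrac{2p^2n_c}{3p-1},&\frac{3p-1}{5p-2}\le\alpha\le1,\\[8pt] \dfrac{2\bar p(2p-1)n_d+2p^2n_c}{3p-1},&1\le\alpha\le2.\end{cases}$$

*Proof:* See Appendix D. ∎

The cases $p\le\frac12$ and $\alpha\le\frac23$ are known [1, Ths. 4 and 5]. For $\frac12<p<1$ and $\frac23<\alpha<2$, the inner bound of [1] is never tight. Its converse is tight in this range exactly when $\alpha\le\frac{3p-1}{5p-2}$. At $\alpha=1$ the achievability is due to Vahid *et al.* [6], and we can now show that their scheme is optimal throughout the regime that they left open.

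**Corollary 1 (Binary fading IC).** *Theorem 1 gives the capacity region of every binary fading IC without transmitter CSI. Suppose the four links are independent, the direct links are on with probability $p_d>0$, the cross links are on with probability $p_c$, and $\frac{p_d}{1+p_d}\le p_c\le p_d$. Then*

$$C=p_d+p_c-p_dp_c+(p_d-p_c)v^*,\qquad v^*=\frac{p_c-p_d+p_dp_c}{p_c-p_d+2p_dp_c}.$$

*This is the sum rate achieved in [6, Th. 1].*

*Proof:* See Appendix D. ∎

## V. Local CSIRT

**Theorem 4 (Sum capacity for local CSIRT).** *Let $C_\infty$ be (2) with*

$$x=\begin{cases}p^2\min\{\ell-\omega,\ \ell/2\},&p\le\frac12,\\[4pt] p^2\min\Big\{\ell-\omega,\ p\ell-(2p-1)\omega,\ \dfrac{p\ell}{\bar p+2p^2}\Big\},&p\ge\frac12.\end{cases}$$

*For every $T$, the sum capacity of the symmetric channel satisfies*

$$C_\infty-\frac{2pH_b(p)}{T}\le C\le C_\infty.$$

*Proof:* See Appendix D. ∎

The gap does not grow with the link strengths. Hence $C/n_d$ is determined exactly in the limit $Tn_d\to\infty$.

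Under weak interference we can remove the gap. Let $B$ be Bernoulli($p$), and define

$$\Phi(L)=\max\big\{\bar pH(X|Z,B=0)-pH(X|Z)-I(Z;B)\big\},\tag{8}$$

where the maximum is over laws $P_{ZX|B}$ with $X$ taking at most $L$ values. Apart from a constant, the objective is an average over $Z$ of a continuous function of $P_{XB|Z}$, and there is one linear constraint. By the Fenchel–Eggleston–Carathéodory theorem, a binary $Z$ therefore suffices and the maximum is attained.

**Theorem 5 (Weak interference, every $T$).** *Let $\frac12<\alpha\le\frac23$ and $0<p<1$. The sum capacity of the symmetric channel for local CSIRT is*

$$C=2pn_c+4\bar p(n_d-n_c)+\frac2T\,\Phi\big(2^{(2n_c-n_d)T}\big).$$

*Moreover, $C<C_\infty$ for every $T$, and $T(C_\infty-C)\to2pH_b(p)$ as $T\to\infty$.*

*Proof:* See Appendix E. ∎

**Remark 2.** The introduction of [1] states that capacity does not depend on $T$. Theorem 1 confirms this for local CSIR and global CSIRT, but Theorem 5 shows that it fails for local CSIRT. A transmitter that adapts to its own state makes its interference depend on a variable that the other receiver does not know. Theorem 5 also shows that the constant $2pH_b(p)$ in Theorem 4 cannot be lowered in general.

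## VI. Global CSIRT

**Theorem 6 (Sum capacity for global CSIRT).** *For every $T$, the sum capacity of the symmetric channel is (2) with*

$$x=\begin{cases}\min\{p\ell/2,\ p^2(\ell-\omega)\},&\alpha\le1,\\ \min\{p\ell/2,\ p^2n_d\},&1\le\alpha\le2.\end{cases}$$

*Proof:* Choose $v_i=n_c(1-B_j)$ in (6), and drop the user index by symmetry. Then

$$\begin{gathered}a=\bar pn_d+p(n_d-n_c)^+,\qquad b=n_d,\qquad d=\bar pn_d+p\max\{n_d,n_c\},\\ c=\bar p^2n_d+p\bar p\big[(n_d-n_c)^++\max\{n_d,n_c\}\big]+p^2\max\{n_d-n_c,n_c\}.\end{gathered}$$

The sum rate $\min\{2b,2c,a+d\}$ is achievable and equals the stated value. The numbers $a+d$ and $2c$ are the two upper bounds of [1, Th. 8], and $2b$ is a trivial upper bound. ∎

With global CSIRT the channel is a product of deterministic channels, so this case can also be deduced from El Gamal and Costa [9]; see also [10]. We include it because it shows that the converse of [1] is always tight.

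## VII. Exploiting CSI and Interference Burstiness

Without burstiness, the sum capacity for $\frac23\le\alpha\le2$ is $2n_d-\ell$, which corresponds to $x=(2p-1)\ell/2$. For $\frac23<\alpha<2$ and $\frac12<p<1$, both terms in Theorem 3 exceed this value. Burstiness is therefore beneficial even if only the receivers know the state.

Comparing Theorems 4 and 6 for $0<p<1$, the limit $C_\infty$ equals the global-CSIRT sum capacity when $\alpha\le\frac23$. It is strictly smaller when $\frac23<\alpha<2$. The table illustrates the results for $n_d=5$, $n_c=4$ and $p=\frac34$.

| CSI level | Bounds in [1] | This paper |
|---|---|---|
| Local CSIR | $6\le C\le 46/7$ | $C=32/5$ |
| Local CSIRT | $C\le 46/7$ | $C_\infty=71/11$ |
| Global CSIRT | $53/8\le C\le7$ | $C=7$ |

## VIII. Summary and Conclusions

Han–Kobayashi coding with uniform inputs, linear private subspaces and time sharing achieves the capacity region of the bursty IC for local CSIR and global CSIRT. For local CSIRT, it loses at most the entropy of the other user's state in the interfered blocks.

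Two questions remain open. The first is the exact local-CSIRT capacity region at finite $T$, including the sum capacity for moderate and strong interference. The second is the exact region at finite $T$ for general fading, where Theorem 2 leaves a gap.

## Appendix A: Converse Proofs for Theorems 1 and 2

We give $\Theta^K$ to both receivers, which can only enlarge the capacity region. Fix a code. A *depth* is a map $D$ from states to $\{0,\dots,q\}$. For a depth $D$, let

$$F_i[D]=\frac1{KT}H\big((\mathsf S_{D(\Theta_k)}X_{i,k})_{k\le K}\,\big|\,\Theta^K\big).$$

For any depth $\kappa$, the output $Y_{i,k}$ is determined by its bottom $\kappa$ levels, the top $(N_i-\kappa)^+$ levels of $X_{i,k}$, and the top $(M_i-\kappa)^+$ levels of $X_{j,k}$. Also, $H(Y_i^K|W_i,\Theta^K)=KT\,F_j[M_i]$. Fano's inequality therefore gives

$$R_i-\epsilon\le\mathsf E[\kappa]+F_i[(N_i-\kappa)^+]+F_j[(M_i-\kappa)^+]-F_j[M_i],\tag{A1}$$

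where $\epsilon\to0$ along any sequence of codes with vanishing error probability.

For a profile $\varphi_i$ and a number $\rho_i\in[0,q]$, put

$$\Lambda_i[D]=\rho_i\mathbb 1\{D\not\equiv0\}+\mathsf E[\varphi_i(D)].$$

**Lemma 1 (Supporting hyperplane).** *Let $\mathcal D$ be a set of depths that is totally ordered pointwise. There exist $\varphi_i$ and $\rho_i\in[0,q]$ such that*

$$F_i[M_j]=\rho_i+\mathsf E[\varphi_i(M_j)],$$

*and $F_i[D]\le\Lambda_i[D]$ whenever $D\in\mathcal D$ or $D\le M_j$.*

*Proof:* Let $\mathcal T$ be the set of arrays $t(u,h)$ with $1\ge t(u,1)\ge\dots\ge t(u,q)\ge0$ for every value $u$ of $U_i$. This set is convex and closed under the componentwise maximum $\vee$.

For $t\in\mathcal T$, draw $\Delta_1,\dots,\Delta_K$ independently given $U_i^K$, and independently of $W_i$, with $\Pr\{\Delta_k\ge h|U_i^K\}=t(U_{i,k},h)$. Let

$$f(t)=\frac1{KT}H\big((\mathsf S_{\Delta_k}X_{i,k})_{k\le K}\,\big|\,U_i^K,\Delta^K\big).$$

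The codeword depends on the states only through $U_i^K$. Hence $F_i[D]=f(t_D)$, where $t_D(u,h)=\Pr\{D\ge h|U_i=u\}$.

The function $f$ is a polynomial with $f(0)=0$. Raising $t(u,h)$ moves probability from $\Delta_k=h-1$ to $\Delta_k=h$ in each block with $U_{i,k}=u$. Writing $X_{i,k}^{(h)}$ for level $h$, we obtain $\partial f/\partial t(u,h)=\Pr\{U_i=u\}\,g_{u,h}(t)$ with

$$g_{u,h}(t)=\frac1{KT}\sum_{k=1}^KH\Big(X_{i,k}^{(h)}\,\Big|\,X_{i,k}^{(1)},\dots,X_{i,k}^{(h-1)},\ (\Delta_{k'},\mathsf S_{\Delta_{k'}}X_{i,k'})_{k'\ne k},\ U_i^K,\ U_{i,k}=u\Big).$$

Thus $0\le g_{u,h}\le1$. Moreover, $g_{u,h}$ is nonincreasing in $t$, because the $\Delta_{k'}$ can be coupled so as to increase with $t$ and conditioning reduces entropy. With $\langle g,t\rangle=\sum_{u,h}\Pr\{U_i=u\}g_{u,h}t(u,h)$, integration along a segment gives

$$f(t')-f(t)\ge\langle g(t'),t'-t\rangle\qquad\text{for } t\le t'.\tag{A2}$$

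Put $t^*=t_{M_j}$. Let $\gamma:[0,1]\to\mathcal T$ be a nondecreasing piecewise linear path from the all-zero array to the all-one array that passes through every $t_D$ with $D\in\mathcal D$. For each coordinate $\sigma=(u,h)$, choose $\tau_\sigma$ with $\gamma_\sigma(\tau_\sigma)=t^*_\sigma$, and set

$$w_\sigma=g_\sigma\big(\gamma(\tau_\sigma)\vee t^*\big)\in[0,1].$$

Fix $\tau$ and let $t'=\gamma(\tau)\vee t^*$. The path $\gamma(\cdot)\vee t^*$ starts at $t^*$. Its coordinate $\sigma$ moves only after time $\tau_\sigma$, and from then on $g_\sigma\le w_\sigma$. Integrating along this path gives

$$f(t')-f(t^*)\le\langle w,t'-t^*\rangle.$$

The arrays $t'$ and $\gamma(\tau)$ differ only in coordinates with $\tau<\tau_\sigma$, and for these $g_\sigma(t')\ge w_\sigma$. By (A2),

$$f(t')-f(\gamma(\tau))\ge\langle w,t'-\gamma(\tau)\rangle.$$

Subtracting, we find that

$$f(t)\le f(t^*)+\langle w,t-t^*\rangle\tag{A3}$$

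for every $t$ on $\gamma$. Since $w\le g(t^*)$, inequality (A2) shows that (A3) also holds for every $t\le t^*$.

Let $\varphi_i$ be the profile with increments $w$, so that $\langle w,t_D\rangle=\mathsf E[\varphi_i(D)]$. Let $\rho_i=f(t^*)-\langle w,t^*\rangle\le q$. Taking $t=0$ in (A3) gives $\rho_i\ge0$. The lemma now follows from (A3) and $F_i[0]=0$. ∎

The hyperplane in Lemma 1 depends on $\mathcal D$. The next lemma finds one choice of parameters that serves all depths.

**Lemma 2.** *There exist $\varphi_1,\varphi_2$ and $\rho_1,\rho_2\in[0,q]$ such that, for $i=1,2$ and every depth $\kappa$,*

$$R_i-\epsilon\le\mathsf E[\kappa]+\Lambda_i[(N_i-\kappa)^+]+\Lambda_j[(M_i-\kappa)^+]-\rho_j-e_i.\tag{A4}$$

*Proof:* Let $s_{i,\kappa}$ be the right side of (A4) minus the left side. These are finitely many affine functions of $(w_1,w_2,\rho_1,\rho_2)$, which ranges over a compact box. If the lemma fails, the minimax theorem provides a probability law on the pairs $(i,\kappa)$ under which the mean of $s_{i,\kappa}$ is negative everywhere on the box.

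Given $i$, the values $\kappa(\theta)$ form a family of random variables indexed by the state $\theta$. Recouple them as quantile functions of a single uniform variable, keeping each marginal law. (A coupling of this kind is applied to fading states in [7].) The terms $\mathsf E[\kappa]$, $\mathsf E[\varphi_i(\cdot)]$ and $\mathsf E[\varphi_j(\cdot)]$ keep their means, because these depend only on the marginals.

The indicators in $\Lambda_i$ and $\Lambda_j$ vanish on the events

$$\{\kappa(\theta)\ge N_i(\theta)\text{ for all }\theta\}\quad\text{and}\quad\{\kappa(\theta)\ge M_i(\theta)\text{ for all }\theta\},$$

respectively. Under the new coupling, the probability of each event is the minimum over $\theta$ of the marginal probabilities, which is the largest possible value. Since $\rho_1,\rho_2\ge0$, the mean of $s_{i,\kappa}$ does not increase. It is thus still negative everywhere on the box.

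For each $i$, the depths $\kappa$ that now have positive probability are totally ordered, and so are the depths $(N_i-\kappa)^+$. Apply Lemma 1 to user $i$ with the latter as $\mathcal D$, for $i=1,2$. Since also $(M_i-\kappa)^+\le M_i$, inequality (A1) gives $s_{i,\kappa}\ge0$ for every pair of positive probability. This is a contradiction. ∎

*Converse of Theorem 2.* In (A4), take for $\kappa$ the minimizer in (7), then $N_i$, then $M_i$, and finally $\max\{N_i,M_i\}$. This gives

$$R_i-\epsilon\le\min\{a_i+\rho_i,\ \ b_i,\ \ c_i+\rho_i-\rho_j,\ \ d_i-\rho_j\}.$$

Each inequality in (3), for the rates $R_i-\epsilon$, is a sum of these bounds in which $\rho_1$ and $\rho_2$ cancel. The set of profiles is compact and (7) is continuous on it. Letting $\epsilon\to0$ along a subsequence on which the profiles converge yields $(R_1,R_2)\in\mathcal R^*$. ∎

*Converse of Theorem 1.* Given profiles, put $v_i(u)=\varphi_i(u,m_i)$. Then

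$$e_i=\mathsf E[B_iv_j],\qquad\varphi_j(M_i)\le v_j,\qquad\varphi_i(h)\le\min\{h,\ v_i+(h-m_i)^+\}.$$

The choices $\kappa=\max\{N_i,M_i\}$, $\kappa=0$ and $\kappa=\max\{N_i-m_i,M_i\}$ show that the minimum in (7) is at most $r_i(v_i,v_j)$. The same estimates give

$$\begin{aligned}N_i+\varphi_j((M_i-N_i)^+)&\le\min\{\max\{N_i,M_i\},\ N_i+v_j\}=r_i(m_i,v_j),\\ M_i+\varphi_i((N_i-M_i)^+)&\le\min\{\max\{N_i,M_i\},\ v_i+\max\{N_i-m_i,M_i\}\}=r_i(v_i,m_j).\end{aligned}$$

Finally, $\max\{N_i,M_i\}=r_i(m_i,m_j)$. Each quantity in (7) is therefore at most its counterpart in (6), so $\mathcal R^*\subseteq\mathcal R$. ∎

## Appendix B: Achievability Proof of Theorem 1

### 1) Private subspaces

Let $\mathcal X=\mathbb F_2^q$ and $\mathcal K_i=\ker\mathsf S_{m_i}$. A *private space of excess $v$* for user $i$ is a subspace $\mathcal V\supseteq\mathcal K_i$ with $\dim(\mathcal V/\mathcal K_i)=v$. Call it *generic* for a linear map $\mathsf G$ and a subspace $\mathcal Y$ if

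$$\dim(\mathsf G\mathcal V+\mathcal Y)=\min\big\{\dim(\mathsf G\mathcal X+\mathcal Y),\ v+\dim(\mathsf G\mathcal K_i+\mathcal Y)\big\}.\tag{B1}$$

This holds trivially when $\mathsf G=0$.

**Lemma 3.** *Given two chains of subspaces and an integer $v\in[0,m_i]$, there is a private space of excess $v$ that is generic for $\mathsf S_{n_i}$ with every member of the first chain, and for $\mathsf S_{m_i}$ with every member of the second.*

*Proof:* Put $\mathcal Y'=\mathcal K_i+\mathsf G^{-1}\mathcal Y$. For every $\mathcal V\supseteq\mathcal K_i$,

$$\dim(\mathsf G\mathcal V+\mathcal Y)=\dim\mathcal Y-\dim\mathsf G^{-1}\mathcal Y+\dim(\mathcal V+\mathcal Y').$$

Applying this to $\mathcal V$, $\mathcal X$ and $\mathcal K_i$ shows that (B1) is equivalent to $\dim(\mathcal V+\mathcal Y')=\min\{q,\ v+\dim\mathcal Y'\}$.

The spaces $\mathcal Y'/\mathcal K_i$ form two chains in $\mathcal X/\mathcal K_i$. Refine both to complete flags, and let $\mathcal V/\mathcal K_i$ be a common complement of their two members of codimension $v$. It has the required dimension of sum with every member of both flags. A common complement exists over any field: it can be built one vector at a time, since no vector space is the union of two proper subspaces. ∎

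Say that $\mathcal V_i$ is *adapted* to a private space $\mathcal V_j$ if it is generic

- for $\mathsf S_{n_i}$ with the chain $0\subseteq\mathsf S_{m_j}\mathcal V_j\subseteq\mathsf S_{m_j}\mathcal X$, and
- for $\mathsf S_{m_i}$ with the chain $0\subseteq\mathsf S_{n_j}\mathcal K_j\subseteq\mathsf S_{n_j}\mathcal V_j\subseteq\mathsf S_{n_j}\mathcal X$.

Call $\mathcal V_i$ *basic* if it is adapted to $\mathcal K_j$. Every adapted space is basic. By Lemma 3, adapted spaces of every integer excess exist.

Suppose that $\mathcal V_1,\mathcal V_2$ are basic and that one is adapted to the other. Then, at both receivers and in every state,

$$\dim(\mathsf S_{N_i}\mathcal V_i+\mathsf S_{M_i}\mathcal V_j)=r_i(v_i,v_j).\tag{B2}$$

To see this, apply (B1) first to the adapted space and then to the other one. The spaces $\mathsf S_{N_i}\mathcal X$, $\mathsf S_{N_i}\mathcal K_i$ and $\mathsf S_{M_i}\mathcal X$ consist of the bottom $N_i$, $(N_i-m_i)^+$ and $M_i$ levels, while $\mathsf S_{M_i}\mathcal K_j=0$. The four resulting terms are therefore those of (5). Being basic is enough for (B2) when $B_i=0$, and also when one of the two spaces is replaced by $\mathcal X$ and its excess by the corresponding $m_i$ or $m_j$.

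For integer-valued $v_i(\cdot)$, choose the spaces $\mathcal V_i(u)$ as follows.

- *Local CSIR:* take $\mathcal V_2$ basic and $\mathcal V_1$ adapted to it.
- *Global CSIRT:* do the same separately in each state.
- *Local CSIRT:* take $\mathcal V_2(1)$ basic. Adapt $\mathcal V_1(0)$ and $\mathcal V_1(1)$ to it, and then adapt $\mathcal V_2(0)$ to $\mathcal V_1(1)$.

In the last case, the pair $\mathcal V_1(0),\mathcal V_2(0)$ occurs only when $B_1=B_2=0$. Hence (B2) holds in every state in all three cases.

### 2) Time sharing

For real $v_i(\cdot)$, let $\tau$ be uniform on $[0,1)$, and put

$$\hat v_1(u)=\lfloor v_1(u)+\tau\rfloor,\qquad\hat v_2(u)=\lceil v_2(u)-\tau\rceil.$$

The rounded values lie in $[0,m_i]$ and have means $v_i(u)$. In every state, $\hat v_1+\hat v_2$ differs from $v_1+v_2$ by less than one. So each of $v_1$, $v_2$ and $v_1+v_2$ moves to its floor or its ceiling.

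If $N_i\ge M_i$, the second term in (5) is redundant; otherwise the third is. Up to sign, any two of the three remaining terms differ by an integer plus one of $v_1$, $v_2$ and $v_1+v_2$. A term that attains the minimum before rounding therefore still attains it afterwards. Since the terms are affine, rounding preserves the mean of $r_i$, and hence all of (6). We take $Q=(\hat v_1(\cdot),\hat v_2(\cdot))$.

### 3) Evaluation

Regard one block as one use of a memoryless IC. Its inputs are the tuples $X_i=(X_i(u))_u$, of which the component $X_i(U_i)$ is transmitted, and its outputs are $(Y_i,\Theta)$. Let the $X_i(u)$ be independent and uniform. Let $Z_i$ list the cosets modulo $\mathcal V_i(u)$ of the $T$ columns of each $X_i(u)$.

By (B2), the entropy of $Y_i$ given $(Q,\Theta)$ and given $(Z_1,Z_2)$, $Z_j$, $Z_i$ or nothing further is $T$ times the mean of

$$r_i(v_i,v_j),\qquad r_i(m_i,v_j),\qquad r_i(v_i,m_j),\qquad r_i(m_i,m_j),$$

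respectively. Also, $H(Y_i|X_i,Z_j,Q,\Theta)=T\,\mathsf E[B_iv_j]$, and conditioning further on $Z_i$ does not change this. Thus (4) equals $T$ times (6), and $\mathcal R$ is achievable when the receivers know $\Theta$.

Under local CSIR, $Y_i$ depends on $\Theta$ only through $(N_i,M_i)$, so receiver $i$ needs nothing more. Under local CSIRT, $Y_i$ depends on $\Theta$ only through $(B_i,B_iB_j)$. Withholding $B_iB_j$ lowers each of the four mutual informations at receiver $i$ by at most $H(B_iB_j|B_i)=g_i$.

In each inequality of (3), the coefficient of $R_i$ equals the number of terms with index $i$ on the right. So the rates $R_i-g_i/T$ are achievable if both are nonnegative. If one is negative, silence that user; the other user can then achieve $\mathsf E[N_i]\ge b_i$. ∎

## Appendix C: Achievability Proof of Theorem 2

Consider $J$ independent random vectors, each uniform on the blocks supported in the bottom $h$ levels for some *height* $h\in\{0,\dots,q\}$. Let $J_\kappa$ be the number of vectors of height at most $\kappa$. A linear combination whose largest height is $\kappa$ vanishes with probability $2^{-\kappa T}$. The expected number of vanishing combinations, including the empty one, is therefore at most $\sum_{\kappa=0}^q2^{J_\kappa-\kappa T}$. By Jensen's inequality,

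$$\mathsf E[\text{rank}]\ge\min_\kappa\{\kappa T+J-J_\kappa\}-\log(q+1).\tag{C1}$$

For each $i$, $u$ and $h$, draw $\lfloor T\varphi_i(u,h)\rfloor-\lfloor T\varphi_i(u,h-1)\rfloor$ independent vectors, uniform on the blocks supported in levels $h,\dots,q$. Let $Q$ be the collection of all these vectors. Let $Z_i(u)$ be uniform, and let $X_i(u)$ be $Z_i(u)$ plus a uniformly random linear combination of the vectors drawn for $(i,u)$. Use the memoryless IC of Appendix B-3.

At receiver $i$, a vector of index $h$ has height $(N_i-h+1)^+$ if it belongs to user $i$, and $(M_i-h+1)^+$ if it belongs to user $j$. Hence

$$J-J_\kappa=\lfloor T\varphi_i((N_i-\kappa)^+)\rfloor+\lfloor T\varphi_j((M_i-\kappa)^+)\rfloor.$$

The entropy $H(Y_i|Z_1,Z_2,Q,\Theta)$ is the expected rank of these vectors. By (C1), it is at least $T(a_i+e_i)-2-\log(q+1)$.

Given $Z_j$ alone, $X_i$ is uniform and fills the bottom $N_i$ levels. Apply (C1) to the vectors of user $j$ modulo those levels. Since the increments of $\varphi_j$ are at most one, we obtain

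$$H(Y_i|Z_j,Q,\Theta)\ge T(b_i+e_i)-1-\log(q+1).$$

The same argument with the users exchanged gives $H(Y_i|Z_i,Q,\Theta)\ge T(c_i+e_i)-1-\log(q+1)$. Finally, $H(Y_i|Q,\Theta)=T(d_i+e_i)$ and $H(Y_i|X_i,Z_j,Q,\Theta)\le Te_i$.

Each quantity in (4) is thus at least $T$ times its counterpart in (7), minus $2+\log(q+1)$. We conclude as in Appendix B-3. ∎

## Appendix D: Proofs of Theorems 3 and 4 and Corollary 1

The quantities (6) are concave in $(v_1,v_2)$. When the channel is invariant under exchanging the users, we can average a choice $(v_1,v_2)$ with its mirror image. The largest sum rate in $\mathcal R$ is then attained with $v_1=v_2=v$ and $R_1=R_2$, and it equals

$$\max_v\ \min\{2b,\ 2c,\ a+d\}.\tag{D1}$$

The bounds on $2R_i+R_j$ are implied by the others at such a point. By Theorem 1, it remains to evaluate (D1).

### 1) Reduction to two variables

Let $v(0),v(1)$ be the values of $v$ for $B_i=0,1$; under local CSIR they are equal. Put $\delta=|n_d-n_c|$, so that $n_d=\ell+\delta$.

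If $\alpha>1$, then $r_i$ depends on $v_i$ only through $\min\{v_i,n_d\}$, and each expectation in (6) is nonincreasing in $v_j$. We may therefore assume $v\le n_d$ in that case. Define

$$\begin{aligned}y_s&=v(s),&\lambda&=\ell-(\omega-y_1)^+&&\text{if }\alpha\le1,\\ y_s&=v(s)-\delta,&\lambda&=\ell&&\text{if }\alpha>1.\end{aligned}$$

In both cases $y_s\le\ell$. With $\bar y=\bar py_0+py_1$, substitution in (6) gives

$$\begin{aligned}d&=\delta+\ell-p\bar y,\\ c&=\delta+\bar py_0+p\lambda-p\bar y,\\ a&=c-p\bar p(\lambda-y_0-y_1)^+-p^2(\lambda-2y_1)^+.\end{aligned}$$

Moreover, $b=d\ge c$ whenever $y_0,y_1\ge0$.

Write $y=y_1$ and $z=\ell-y_0\ge0$. Subtract $n_d-p\ell$ from $c$ and from $(a+d)/2$, and use that $a$ is nondecreasing in $\lambda$. This shows that $x\le\min\{\xi_1,\xi_2\}$ at an optimal $v$, where

$$\begin{aligned}\xi_1&=p^2(\ell-y)-\bar p^2z-p(\ell-\lambda),\\ 2\xi_2&=2p^2(\ell-y)+\bar p(2p-1)z-p\bar p(z-y)^+-p^2(\ell-2y)^+.\end{aligned}$$

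Conversely, $x\ge\min\{\xi_1,\xi_2\}$ whenever $\omega\le y\le\ell$ and $0\le z\le\ell$, since then $\lambda=\ell$. Under local CSIR we must also have $z=\ell-y$.

For $\alpha>1$ we have $\omega=0$, and the terms containing $\omega$ in Theorems 3 and 4 are redundant. The corresponding upper bounds are therefore needed only for $\alpha\le1$.

### 2) Theorem 3

With $z=\ell-y$,

$$\xi_1=(2p-1)z-p(\ell-\lambda),\qquad2\xi_2=\min\{(3p-1)z,\ p\ell-\bar pz\}.$$

For $p\le\frac12$ we have $\xi_1\le0$, and $z=0$ achieves $x=0$.

Let $p\ge\frac12$. If $\alpha\le1$, then $\xi_1\le(2p-1)(\ell-\omega)$, because $p\ge2p-1$. Eliminating $z$ from $x\le(2p-1)z$ and $2x\le p\ell-\bar pz$ gives $(3p-1)x\le(2p-1)p\ell$. The choice $z=\min\{\ell-\omega,\ p\ell/(3p-1)\}$ satisfies $y\ge\omega$ and $\xi_2\ge\xi_1=(2p-1)z$, so it attains the smaller of the two bounds. ∎

### 3) Theorem 4

The formulas for $\xi_1$ and $\xi_2$ imply

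$$x\le p^2(\ell-y)-\bar p^2z,\tag{D2}$$

$$x\le p^2(\ell-\omega)-\bar p^2z\qquad(\alpha\le1),\tag{D3}$$

$$2x\le p^2\ell+\bar p(2p-1)z,\tag{D4}$$

$$2x\le p^2\ell-\bar p^2z+p\bar py.\tag{D5}$$

Since $z\ge0$, (D3) gives $x\le p^2(\ell-\omega)$. For $p\le\frac12$, (D4) gives $x\le p^2\ell/2$.

Let $p\ge\frac12$. Adding $\bar p$ times (D4) to $2p-1$ times (D3) gives

$$x\le p^2\big(p\ell-(2p-1)\omega\big).$$

Adding $\bar p$ times (D2) to $p$ times (D5) gives $(1+p)x\le p^2\ell-\bar p^2z$. Adding $2p-1$ times this inequality to $\bar p$ times (D4) gives

$$(\bar p+2p^2)x\le p^3\ell.$$

To attain these bounds, put $y^*=p^2\ell/(\bar p+2p^2)\le\ell/2$ and distinguish three cases.

- If $p\le\frac12$ or $\omega\ge\ell/2$, take $z=0$ and $y=\max\{\omega,\ell/2\}$. Then $\xi_1=\xi_2=p^2(\ell-y)$.
- If $p\ge\frac12$ and $\omega\le y^*$, take $y=z=y^*$. Then $\xi_1=\xi_2=py^*$.
- If $p\ge\frac12$ and $y^*<\omega<\ell/2$, take $y=\omega$ and $z=p^2(\ell-2\omega)/\bar p<\omega$. Then $\xi_1=\xi_2=p^2(p\ell-(2p-1)\omega)$.

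In each case one of the upper bounds is met, so (D1) equals $C_\infty$. Theorem 1 with $g_i=pH_b(p)$ completes the proof. ∎

### 4) Corollary 1

Here (6) gives

$$c=p_c-(p_c-p_d+p_dp_c)v,\qquad b-c=(p_d-p_c)(1-v)\ge0,$$

$$a+d\le p_d+p_c-p_dp_c+(p_d-p_c)v,$$

with equality in the last line for $v\le\frac12$. In the stated regime, $2c$ is nonincreasing in $v$ and the last right-hand side is nondecreasing. The two meet at $v^*\in[0,\frac12]$, which therefore maximizes (D1). ∎

## Appendix E: Proof of Theorem 5

Put $\delta=n_d-n_c$, $\mu=2n_c-n_d\in(0,\delta]$ and $L=2^{\mu T}$. Split each input into its top $\delta$ levels $X^{\rm t}$, its middle $\mu$ levels $X^{\rm m}$, and its bottom $\delta$ levels $X^{\rm b}$. The cross link carries $(X^{\rm t},X^{\rm m})$, and the part $X^{\rm t}$ always reaches its own receiver free of interference.

### 1) Converse

For user $i$, define

$$E_{i,k}=\big(B_{i,k},\,X^{\rm t}_{i,k},\,(1-B_{i,k})X^{\rm m}_{i,k}\big),\qquad G_{i,k}=\big(B_{j,k},\,B_{j,k}X^{\rm t}_{i,k},\,B_{j,k}X^{\rm m}_{i,k}\big).$$

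Beyond $E_{i,k}$, the output $Y_{i,k}$ contains $\delta$ further levels if $B_{i,k}=0$ and $n_c$ further levels otherwise. Also, $X_j^K$ is independent of $(W_i,B_i^K)$. Hence

$$I(W_i;Y_i^K|B_i^K)\le H(E_i^K)-H(G_j^K)+KT(\bar p\delta+pn_c),\tag{E1}$$

where the two terms $H(B_i^K)$ have cancelled. We add (E1) over $i$ and bound $H(E_i^K)-H(G_i^K)$ for each user.

Drop the user index, and let $J_k=(E^{k-1},G_{k+1}^K)$. The telescoping form of the Csiszár sum identity [13] gives

$$H(E^K)-H(G^K)=\sum_{k=1}^K\big[H(E_k|J_k)-H(G_k|J_k)\big].$$

The other user's state in block $k$ is independent of $(J_k,X_k)$. Therefore $H(G_k|J_k)=H_b(p)+pH(X_k^{\rm t},X_k^{\rm m}|J_k)$. With $Z=(J_k,X_k^{\rm t})$ and $B$ the user's own state in block $k$, the $k$-th summand equals

$$\bar pH(X^{\rm t}_k|J_k)+\bar pH(X_k^{\rm m}|Z,B=0)-pH(X_k^{\rm m}|Z)-I(Z;B).$$

This is at most $\bar p\delta T+\Phi(L)$. Fano's inequality now yields the converse.

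### 2) Achievability

Fix a maximizer of (8) and $\epsilon>0$. By the covering lemma [13], for large $K$ there is a map $B^K\mapsto Z^K$ with at most $2^{K(I(Z;B)+\epsilon)}$ values such that the joint type of $(Z^K,B^K)$ is within $\epsilon$ of $P_{ZB}$ with probability at least $1-\epsilon$.

Each user applies this map to its own states. It draws the $X_k^{\rm m}$ independently according to $P_{X|ZB}(\cdot|Z_k,B_k)$, and it draws $X^{\rm t}$ and $X^{\rm b}$ i.i.d. uniformly. We treat $K$ blocks as one channel use and the interference as noise. Both ends of link $i$ know $B_i^K$, so the rate $I(X_i^K;Y_i^K|B_i^K)/(KT)$ is achievable.

In an interfered block, the middle $\mu$ output levels are masked by uniform bits of $X_j^{\rm t}$, because $\mu\le\delta$. The bottom $\delta$ output levels are masked by $X_i^{\rm b}$. Since $Z^K$ is a function of the user's own states,

$$H(Y_i^K|B_i^K)=KT(\delta+\bar p\delta+pn_c)+K\big[\bar pH(X|Z,B=0)+o_\epsilon(1)\big],$$

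where $o_\epsilon(1)\to0$ as $\epsilon\to0$. Describing the other user's sequence $Z^K$ first, and then its observed middle levels block by block, gives

$$H(Y_i^K|X_i^K,B_i^K)\le KTp\delta+K\big[I(Z;B)+pH(X|Z)+o_\epsilon(1)\big].$$

Subtracting and letting $\epsilon\to0$, each user achieves $pn_c+2\bar p\delta+\Phi(L)/T$.

### 3) Dependence on $T$

Under weak interference, Theorem 4 gives $C_\infty=2(pn_c+2\bar p\delta+\bar p^2\mu)$. Hence

$$T(C_\infty-C)=2\big(\bar p^2\log L-\Phi(L)\big).$$

Take a maximizer of (8) with binary $Z$, and put $H_s=H(X|Z,B=s)$. Using $H(X|Z)=\bar pH_0+pH_1+I(X;B|Z)$ and $I(Z;B)\ge pI(Z;B)$, we obtain

$$\bar p^2\log L-\Phi(L)\ge\bar p^2(\log L-H_0)+p^2H_1+pI(X,Z;B).\tag{E2}$$

The three terms on the right are nonnegative. They cannot all vanish, since $I(X,Z;B)=0$ forces $H_0=H_1$ and $L\ge2$. Thus $C<C_\infty$.

By Theorem 4, the left side of (E2) is at most $pH_b(p)$. As $L\to\infty$, it follows that $H(X|B=1)\le H_1+1=O(1)$ and $H(X|B=0)\ge\log L-O(1)$.

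Let $\mathcal A=\{x:P_{X|B}(x|1)>L^{-1/2}\}$, so that $|\mathcal A|\le\sqrt L$. Markov's inequality gives

$$\Pr\{X\notin\mathcal A|B=1\}\le\frac{2H(X|B=1)}{\log L}\to0.$$

On the other hand,

$$H(X|B=0)\le1+\log L-\tfrac12\Pr\{X\in\mathcal A|B=0\}\log L,$$

so $\Pr\{X\in\mathcal A|B=0\}\to0$. By Fano's inequality, $I(X;B)\to H_b(p)$. Together with (E2), this shows that $\bar p^2\log L-\Phi(L)\to pH_b(p)$. ∎

## References

[1] G. Villacrés, T. Koch, A. Sezgin, and G. Vazquez-Vilar, "Robust signaling for bursty interference," arXiv:1809.02022, 2018.

[2] A. S. Avestimehr, S. N. Diggavi, and D. N. C. Tse, "Wireless network information flow: A deterministic approach," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

[3] G. Bresler and D. Tse, "The two-user Gaussian interference channel: A deterministic view," *Eur. Trans. Telecommun.*, vol. 19, 2008.

[4] N. Khude, V. Prabhakaran, and P. Viswanath, "Harnessing bursty interference," in *Proc. IEEE Inf. Theory Workshop*, 2009.

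[5] I-H. Wang, C. Suh, S. Diggavi, and P. Viswanath, "Bursty interference channel with feedback," in *Proc. IEEE Int. Symp. Inf. Theory*, 2013.

[6] A. Vahid, M. A. Maddah-Ali, A. S. Avestimehr, and Y. Zhu, "Binary fading interference channel with no CSIT," *IEEE Trans. Inf. Theory*, vol. 63, 2017; arXiv:1405.0203.

[7] Y. Zhu and D. Guo, "Capacity region of layered erasure one-sided interference channels without CSIT," arXiv:0909.1115, 2009; full version arXiv:0911.1082.

[8] Y. Zhu, "On layered erasure interference channels without CSI at transmitters," arXiv:1601.06423, 2016.

[9] A. El Gamal and M. H. M. Costa, "The capacity region of a class of deterministic interference channels," *IEEE Trans. Inf. Theory*, vol. 28, 1982.

[10] X. Xu, Y. Zeng, Y. L. Guan, and T. Ho, "On the capacity region of two-user linear deterministic interference channel and its application to multi-session network coding," arXiv:1207.1986, 2012.

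[11] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[12] H.-F. Chong, M. Motani, H. K. Garg, and H. El Gamal, "On the Han–Kobayashi region for the interference channel," *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[13] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[14] A. Ashikhmin, G. Kramer, and S. ten Brink, "Extrinsic information transfer functions: Model and erasure channel properties," *IEEE Trans. Inf. Theory*, vol. 50, 2004.

[15] G. Calinescu, C. Chekuri, M. Pál, and J. Vondrák, "Maximizing a monotone submodular function subject to a matroid constraint," *SIAM J. Comput.*, vol. 40, 2011.

[16] S. Mishra, I-H. Wang, and S. Diggavi, "Opportunistic interference management for multicarrier systems," arXiv:1305.2985, 2013.
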